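\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand{\E}{\mathrm{E}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\RR}{\mathbb{R}}
\providecommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}

\title{Worst-Case Rate Loss of White Gaussian Inputs in Channels with Arbitrary Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter, subject to a power constraint, communicates over a channel whose additive noise has an arbitrary distribution, possibly with memory. Not knowing this distribution, it uses a white Gaussian input. Zamir and Erez showed that the loss from capacity is then at most half a bit per sample, whereas colored Gaussian noise can cause a loss approaching $(\log_2 e)/(2e)\approx 0.265$ bit. It is shown that the smaller number is the true worst case: no noise distribution, in any dimension, causes a larger loss. Moreover, as the block length grows, no other input has a smaller worst-case loss. The optimal input and the Gaussian input are joined by a continuum of channel states, and the loss is bounded by a convex optimization problem in the estimation errors at these states. Dual variables constructed along the continuum certify that a single-level power allocation is extremal. The bound extends to linear channels with fading or intersymbol interference. In particular, for the one-to-many Gaussian interference channel with any number of users, layered coding is shown to achieve the capacity region with no loss for the interfering user and a loss of at most $0.2654$ bit for each of the others.
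\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{I}{n} communication over an additive-noise channel, the capacity-achieving input depends on the distribution of the noise. The transmitter, however, may not know that distribution. For example, in a wireless network the noise includes the signals of other users, which may be colored, bursty, or drawn from structured codebooks. The usual choice in this situation is a white Gaussian input. Zamir and Erez \cite{zamir04} proved that this choice is within half a bit per sample of capacity for every noise distribution. They also found that among colored Gaussian noises the worst loss is $(\log_2 e)/(2e)\approx0.265$ bit. The worst case over all noises was thereby placed between $0.265$ and $0.5$ bit, and to our knowledge neither end of this interval has been moved since. In this work, we close the gap. We prove that for independent random vectors $X$ and $N$, and a white Gaussian vector $G$ of power $P$ per sample that is independent of $N$,
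\begin{align}
\label{eq:intro}
I(X;X+N)\leq I(G;G+N)+\frac{\E\norm{X-\E[X]}^2}{2eP}\quad\text{nats}
\end{align}
with no assumption on $N$. The constant $1/(2e)$ cannot be reduced. As an application, we determine the capacity region of the one-to-many Gaussian interference channel, which includes the Z-interference channel, to within $1/(2e)$ nat per user.

Our approach resembles the work of Ng, Tian, Goldsmith, and Shamai \cite{ng12} on source coding with fading side information. They describe a code by its mean squared error at each state of a Gaussian observation channel, and impose convex constraints on these errors. They then prove a single-layer solution optimal by constructing dual variables along the continuum of states. Channel coding with unknown noise is not considered in \cite{ng12}, and our proof rests on two ingredients. One is a family of states along which the input is traded for Gaussian noise, with the path itself determined by the dual conditions. The other is a sign inequality for the posterior covariance of two independent summands, which we prove by the duplicate-variable argument of Ginibre \cite{ginibre70}. The interference channel result uses the constraints of \cite{ng12} in their original form.

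When the noise covariance is prescribed, Gaussian noise is the least favorable for capacity \cite{ihara78,diggavi01}. Such results compare different noises, whereas \eqref{eq:intro} compares different inputs on the same noise. The loss of white inputs in multiple-antenna channels with Gaussian noise is studied in \cite{philosof07}, and the loss of the uniform input in discrete channels in \cite{shulman04}. Half-bit bounds in source coding are given in \cite{zamir96,lastras01}, and the underlying test channel is analyzed in \cite{ostergaard11} through the relation between mutual information and minimum mean square error (MMSE) \cite{guo05}. Non-Gaussian inputs for Gaussian networks are investigated in \cite{abbe12}. The capacity region of the two-user Gaussian interference channel is determined in \cite{etkin08} to within half a bit per real dimension. For the Z-interference channel, sharper outer bounds near a corner point are derived in \cite{polyanskiy16,gohari22}. The one-to-many channel is considered in \cite{bresler10}, with a gap that grows linearly in the number of users. The disturbance caused by a code at unintended receivers, and the role of superposition codes in minimizing it, are studied in \cite{bustin13,bandemer14}.

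Section~\ref{sec:model} presents the channel model and recalls the half-bit bound. Section~\ref{sec:loss} formulates the convex optimization problem and solves it to obtain \eqref{eq:intro}. Section~\ref{sec:models} shows that the bound is tight and extends it to other channel models. Section~\ref{sec:ic} treats the one-to-many interference channel, and Section~\ref{sec:concl} concludes. Proofs are collected in the appendices.

\section{System Model}
\label{sec:model}

\subsection{Channel with Arbitrary Additive Noise}

Consider a block of $n$ uses of a real channel, with output $X+N$. The input $X\in\RR^n$ satisfies the power constraint $\E\norm{X}^2\leq nP$, where $P>0$. The noise $N\in\RR^n$ is independent of $X$ and otherwise arbitrary: it need not have a density, finite moments, or independent components. Logarithms are natural and rates are in nats unless stated otherwise. The capacity of the block is
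\begin{align}
C(N)\triangleq\sup_{X\,:\,\E\norm{X}^2\leq nP} I(X;X+N).
\end{align}
Let $G\sim\mathcal{N}(0,PI_n)$ be independent of all other variables. We are interested in the worst-case loss of the white Gaussian input, and in the smallest worst-case loss of any input:
\begin{align}
L_n&\triangleq\frac1n\sup_N\,\bigl\{C(N)-I(G;G+N)\bigr\}\\
L_n^*&\triangleq\frac1n\inf_{X\,:\,\E\norm{X}^2\leq nP}\ \sup_N\,\bigl\{C(N)-I(X;X+N)\bigr\}
\end{align}
where the suprema are over the noises with $C(N)<\infty$. By scaling, neither quantity depends on $P$, and $L_n^*\leq L_n$.

\subsection{Zamir--Erez Bound}

The bound in \cite{zamir04} is
\begin{align}
\label{eq:ZE}
I(X;X+N)\leq I(G;G+N)+I(X;X+G)
\end{align}
which gives $L_n\leq\frac12\log2$. In terms of differential entropies, \eqref{eq:ZE} passes from $h(X+N)$ to $h(G+N)$ in two steps: first all of $G$ is added, and then all of $X$ is removed. In the next section the two operations are carried out together.

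\section{Worst-Case Rate Loss}
\label{sec:loss}

\subsection{Continuum of Channel States}

We call the pair $(X,N)$ \emph{regular} if $X$ is bounded with zero mean, and $N$ is the sum of a bounded vector and an independent white Gaussian vector of positive variance. We first consider regular pairs; the restriction is removed in Appendix~\ref{app:main}. Let $V\triangleq\E\norm{X}^2$, and let $Z\sim\mathcal{N}(0,I_n)$ be independent of $(X,N)$. The channel output at state $\tau\in[0,1]$ is
\begin{align}
Y_\tau\triangleq\sqrt{\alpha(\tau)}\,X+N+\sqrt{\beta(\tau)}\,Z.
\end{align}
The gains $\alpha,\beta$ are continuously differentiable on $[0,1]$, positive on $(0,1)$, and satisfy
\begin{align}
\label{eq:boundary}
\alpha(0)=1,\quad\beta(0)=0,\qquad\alpha(1)=0,\quad\beta(1)=P.
\end{align}
They are otherwise left free for now. The loss to be bounded is
\begin{align}
\label{eq:loss_h}
I(X;X+N)-I(G;G+N)=h(Y_0)-h(Y_1).
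\end{align}
Let $p_\tau$ be the density of $Y_\tau$, and let $S_\tau\triangleq-\nabla\log p_\tau(Y_\tau)$. We describe each state $\tau\in(0,1)$ by three numbers:
\begin{align}
D(\tau)\triangleq\E\norm{X-\E[X|Y_\tau]}^2,\qquad
J(\tau)\triangleq\E\norm{S_\tau}^2,\qquad
u(\tau)\triangleq\frac{\E\ip{X}{S_\tau}}{\sqrt{\alpha(\tau)}}.
\end{align}
Here $D$ is the MMSE of the input and $J$ is the Fisher information of the output. The next lemma, a variant of de Bruijn's identity \cite{stam59}, is proved in Appendix~\ref{app:deriv}.

\begin{lemma}
\label{lem:deriv}
For a regular pair, $h(Y_\tau)$ is continuous on $[0,1]$, and on $(0,1)$
\begin{align}
\frac{d}{d\tau}h(Y_\tau)=\frac12\bigl(\alpha'u+\beta'J\bigr).
\end{align}
\end{lemma}

When $N$ is constant, $u=D/\beta$, which is the information--MMSE relation \cite{guo05}. We show that for general $N$ one direction of this relation survives. The reason is that the input and the noise compete to explain the output, so they are negatively correlated once it is observed. Write $\tr\COV[X,N|Y]\triangleq\E[\ip{X}{N}|Y]-\ip{\E[X|Y]}{\E[N|Y]}$.

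\begin{lemma}
\label{lem:cov}
Let $X,N,Z$ be independent, where $X,N$ have finite second moments and $Z\sim\mathcal{N}(0,I_n)$. If $Y=aX+N+\sqrt{\beta}Z$ with $a,\beta>0$, then $\tr\COV[X,N|Y]\leq0$ almost surely.
\end{lemma}

\begin{corr}
\label{cor:constraints}
For a regular pair, at every $\tau\in(0,1)$,
\begin{align}
\beta u\leq D,\qquad \alpha u^2\leq(V-D)J.
\end{align}
\end{corr}

The proofs of Lemma~\ref{lem:cov} and Corollary~\ref{cor:constraints} are given in Appendix~\ref{app:cov}.

\subsection{Convex Optimization Problem}

By \eqref{eq:loss_h}, Lemma~\ref{lem:deriv}, and Corollary~\ref{cor:constraints}, the loss of any regular pair is at most the value of the following problem:
\begin{align}
\label{eq:obj}
&\text{maximize}\quad\frac12\int_0^1\bigl(-\alpha'u-\beta'J\bigr)\,d\tau\\
&\text{over}\quad u(\tau)\in\RR,\quad D(\tau)\in[0,V],\quad J(\tau)\geq0\notag\\
&\text{subject to}\notag\\
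\label{eq:con1}
&\quad\beta u\leq D,\qquad 0<\tau<1\\
\label{eq:con2}
&\quad\alpha u^2\leq(V-D)J,\qquad 0<\tau<1.
\end{align}
The objective and \eqref{eq:con1} are linear, and \eqref{eq:con2} describes a rotated second-order cone. Hence the problem is convex. Note that neither the dimension nor the noise distribution appears in it.

To form the dual, observe that \eqref{eq:con2} implies $2\kappa\sqrt\alpha\,u\leq V-D+\kappa^2J$ for every real $\kappa$. Adding \eqref{eq:con1} eliminates $D$:
\begin{align}
\label{eq:tangent}
\bigl(\beta+2\kappa\sqrt\alpha\bigr)u-\kappa^2J\leq V.
\end{align}
Suppose the dual variables $\lambda(\tau)\geq0$ and $\kappa(\tau)$ satisfy the gradient conditions
\begin{align}
\label{eq:grad}
-\alpha'=\lambda\bigl(\beta+2\kappa\sqrt\alpha\bigr),\qquad\beta'=\lambda\kappa^2.
\end{align}
Then the objective \eqref{eq:obj} is at most $\frac V2\int_0^1\lambda\,d\tau$ at every feasible point.

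\subsection{Single-Level Power Allocation}

We start from a simple primal candidate and let complementary slackness determine the dual variables. Suppose the noise is negligible in $k$ coordinates and overwhelming in the others. Suppose also that the input is Gaussian, with a single power level $Q=V/k$ on the $k$ quiet coordinates. With $\Sigma\triangleq\alpha Q+\beta$, this candidate has
\begin{align}
\label{eq:candidate}
\bar u=\frac{V}{\Sigma},\qquad\bar D=\frac{\beta V}{\Sigma},\qquad\bar J=\frac{V}{Q\Sigma}.
\end{align}
For any real $Q>0$, the point \eqref{eq:candidate} meets \eqref{eq:con1} and \eqref{eq:con2} with equality, and its objective value is $\frac{V}{2Q}\log\frac QP$. It meets \eqref{eq:tangent} with equality when $\kappa=Q\sqrt\alpha$. For this $\kappa$ and a constant $\lambda$, the conditions \eqref{eq:grad} become a linear system for the gains:
\begin{align}
\label{eq:ode}
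\alpha'=-\lambda(\beta+2Q\alpha),\qquad\beta'=\lambda Q^2\alpha.
\end{align}
Its solution from $(\alpha,\beta)=(1,0)$ is $\alpha=(1-\lambda Q\tau)e^{-\lambda Q\tau}$ and $\beta=\lambda Q^2\tau e^{-\lambda Q\tau}$. The terminal conditions in \eqref{eq:boundary} then force $\lambda Q=1$ and $Q=eP$, so that
\begin{align}
\label{eq:path}
\alpha(\tau)=(1-\tau)e^{-\tau},\qquad\beta(\tau)=P\tau e^{1-\tau},\qquad\lambda=\frac1{eP}.
\end{align}
On this path the primal and dual values both equal $V/(2eP)$. We therefore have the following proposition, whose proof is completed in Appendix~\ref{app:main}.

\begin{prop}
\label{prop:main}
Let $X,N$ be independent random vectors in $\RR^n$, with $V=\E\norm{X-\E[X]}^2<\infty$. Let $G\sim\mathcal{N}(0,PI_n)$ be independent of $N$, for any $P>0$. Then
\begin{align}
\label{eq:main}
I(X;X+N)\leq I(G;G+N)+\frac{V}{2eP}.
\end{align}
In particular, $C(N)\leq I(G;G+N)+n/(2e)$ for every noise $N$.
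\end{prop}

\section{Rate Loss Under Different Channel Models}
\label{sec:models}

In this section we show that Proposition~\ref{prop:main} is tight, and apply it to several channel models. The proofs are in Appendix~\ref{app:models}. The first result identifies both the worst-case loss and the minimax loss. Its lower bound uses colored Gaussian noise, as in \cite{zamir04}.

\begin{prop}
\label{prop:minimax}
Let $\ell_n\triangleq\max_{1\leq k\leq n}\frac{k}{2n}\log\frac nk$. For every $n\geq1$,
\begin{align}
\frac1{2e}-\frac{e}{4n^2}\leq\ell_n\leq L_n^*\leq L_n\leq\frac1{2e}.
\end{align}
Consequently, $\sup_nL_n=\lim_nL_n=\lim_nL_n^*=1/(2e)$.
\end{prop}

The bounds are already close at short block lengths. The upper bound is $0.26537$ bit, while $\ell_2=0.25$ bit, $\ell_3=0.26416$ bit, and $\ell_8=0.26532$ bit.

Since \eqref{eq:main} holds at every block length, it also bounds the loss in information rate for any noise process. The constant is approached by stationary noise. Take a Gaussian process whose spectrum equals $\epsilon$ on a fraction $1/e$ of the band and $1/\epsilon$ on the rest. Concentrating the power on the quiet band gives the rate $\frac1{2e}\log(1+eP/\epsilon)$, and the white input gives $\frac1{2e}\log(1+P/\epsilon)+O(\epsilon)$. The difference tends to $1/(2e)$ as $\epsilon\to0$.

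Next, suppose the Gaussian input and its competitor have different powers. The worst case can again be found exactly.

\begin{corr}
\label{cor:mismatch}
If $\E\norm{X}^2\leq nrP$ with $r>0$, then for every $N$
\begin{align}
\label{eq:psi}
I(X;X+N)\leq I(G;G+N)+\frac n2\,\psi(r),\qquad
\psi(r)\triangleq\begin{cases}r/e,&r\leq e\\ \log r,&r>e.\end{cases}
\end{align}
For each $r$, no number smaller than $\psi(r)$ makes \eqref{eq:psi} valid for all $n$.
\end{corr}

Finally, the bound is not affected by a linear transformation that is known at the receiver. This covers fading, intersymbol interference, and multiple antennas.

\begin{corr}
\label{cor:linear}
Let $H$ be a random $m\times n$ matrix and $N$ a random vector in $\RR^m$, with an arbitrary joint distribution. If $X$ and $G$ are independent of $(H,N)$ and $\E\norm{X}^2\leq nP$, then
\begin{align}
I(X;HX+N|H)\leq I(G;HG+N|H)+\frac{n}{2e}.
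\end{align}
\end{corr}

\section{One-to-Many Interference Channel}
\label{sec:ic}

We now consider a network in which the unknown noise is another user's codeword. User $0$ interferes with $M$ other users, who cause no interference themselves:
\begin{align}
Y_0=X_0+Z_0,\qquad Y_m=X_m+\sqrt{g_m}\,X_0+Z_m,\quad m=1,\dotsc,M.
\end{align}
The noises are i.i.d.\ $\mathcal{N}(0,1)$, and $g_m>0$. User $m$ sends an independent message to receiver $m$, and each of its codewords has power at most $P_m>0$ per sample. Let $\mathcal{C}$ denote the capacity region.

\subsection{Reduction to a Layered Rate Allocation}

By Proposition~\ref{prop:main}, each user $m\geq1$ loses at most $1/(2e)$ by switching to a white Gaussian input, whatever the code of user $0$. After the switch, all rates depend on that code only through its MMSE as a function of the signal-to-noise ratio (SNR):
\begin{align}
D_0(s)\triangleq\frac1n\E\bigl\lVert X_0-\E[X_0|\sqrt s\,X_0+Z]\bigr\rVert^2.
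\end{align}
This function satisfies $D_0(0)\leq P_0$ and
\begin{align}
\label{eq:adjacent}
D_0(s')\leq\frac{D_0(s)}{1+(s'-s)D_0(s)},\qquad s'\geq s.
\end{align}
This is the constraint between adjacent fading states in \cite{ng12}. For general inputs it expresses the single-crossing property of the MMSE \cite{guo11,bustin13}. As in \cite{ng12}, the constraint is matched by a layered code with one layer for each state.

Receiver $m$ sees $X_0$ at SNR $g_m/(1+P_m)$ when its own signal is treated as noise, and at SNR $g_m$ when that signal is removed. Accordingly, define
\begin{align}
a_m\triangleq\min\Bigl(1,\frac{g_m}{1+P_m}\Bigr),\qquad b_m\triangleq\min(1,g_m).
\end{align}
Let $0<s_1<\dotsb<s_T=1$ be the distinct values among $1$ and the $a_m,b_m$, and set $s_0\triangleq0$. For power levels $P_0\geq K_1\geq\dotsb\geq K_T\geq0$, let
\begin{align}
\label{eq:rho}
\rho_j\triangleq\frac12\log\frac{1+s_jK_j}{1+s_{j-1}K_j},\qquad j=1,\dotsc,T.
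\end{align}
Let $\mathcal{R}$ be the set of nonnegative rate tuples that satisfy, for some such power levels,
\begin{align}
\label{eq:R0}
R_0&\leq\sum_{j=1}^T\rho_j\\
\label{eq:Rm}
R_m&\leq\frac12\log(1+P_m)-\sum_{j\,:\,a_m<s_j\leq b_m}\rho_j,\qquad m=1,\dotsc,M.
\end{align}
The region has at most $2M+1$ parameters. The next proposition is proved in Appendix~\ref{app:ic}.

\begin{prop}
\label{prop:ic}
We have $\mathcal{R}\subseteq\mathcal{C}$. Conversely, if $(R_0,R_1,\dotsc,R_M)\in\mathcal{C}$, then
\begin{align}
\Bigl(R_0,\ \bigl(R_1-\tfrac1{2e}\bigr)^+,\ \dotsc,\ \bigl(R_M-\tfrac1{2e}\bigr)^+\Bigr)\in\mathcal{R}
\end{align}
where $x^+\triangleq\max(x,0)$.
\end{prop}

The gap does not depend on $M$, in contrast with \cite{bresler10}. This feature comes from the layering argument, which would also work with \eqref{eq:ZE} and a gap of half a bit. The size of the gap comes from Proposition~\ref{prop:main}.

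\subsection{Z-Interference Channel}

Let $M=1$ and $g\triangleq g_1<1$, so that $(s_1,s_2,s_3)=(g/(1+P_1),g,1)$. The constraint \eqref{eq:Rm} involves only $K_2$. It is therefore optimal to take $K_1=P_0$ and $K_3=K_2=K$, and $\mathcal{R}$ is the union over $K\in[0,P_0]$ of the rectangles
\begin{align}
R_0\leq\frac12\log(1+K)+\frac12\log\frac{1+P_1+gP_0}{1+P_1+gK},\qquad
R_1\leq\frac12\log\Bigl(1+\frac{P_1}{1+gK}\Bigr).
\end{align}
This is the Han--Kobayashi region \cite{han81} with Gaussian inputs, one power split, and no time sharing. By Proposition~\ref{prop:ic}, it is within $0.2654$ bit of the capacity region in $R_1$, with no loss in $R_0$. The corresponding guarantee in \cite{etkin08} is half a bit. Some gap is unavoidable for this region, since time sharing with power control can enlarge it \cite{costa11}.

\section{Conclusions}
\label{sec:concl}

We studied the rate loss of a white Gaussian input over a channel with arbitrary additive noise. The loss was bounded by a convex optimization problem over a continuum of channel states, and the problem was solved by matching dual variables to a single-level power allocation. The worst-case loss is exactly $(\log_2e)/(2e)$ bit per sample. Thus non-Gaussian noise cannot do more harm to a white input than colored Gaussian noise, and the white Gaussian input is asymptotically minimax. Combined with a layered code, the bound determines the capacity region of the one-to-many Gaussian interference channel to within the same constant.

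Two questions are not settled here. For memoryless scalar noise, our bound improves on half a bit, but we do not determine the exact value of $L_1$. For the interference channel, we do not claim that the gap $1/(2e)$ is the smallest possible, and the exact capacity region is not determined.

\appendices

\section{Proof of Lemma~\ref{lem:deriv}}
\label{app:deriv}
\begin{IEEEproof}
Write $N=N_0+\sqrt\delta Z'$, with $N_0$ bounded, $Z'$ standard Gaussian, and $\delta>0$. Let $\varphi_v$ be the density of $\mathcal{N}(0,vI_n)$. With $a=\sqrt\alpha$ and $v=\beta+\delta$, the density of $Y_\tau$ is
\begin{align}
p(y)=\E[\varphi_v(y-aX-N_0)].
\end{align}
The vectors $X,N_0$ are bounded, and $(a,v)$ ranges over a compact set on which $v\geq\delta$. Hence there are constants $c_1,c_2>0$ such that, uniformly on this set, $p$ and its partial derivatives up to second order are bounded by $c_1e^{-c_2\norm{y}^2}$, and
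\begin{align}
|\log p(y)|\leq c_1(1+\norm{y}^2),\qquad\norm{\nabla\log p(y)}\leq c_1(1+\norm{y}).
\end{align}
It follows that $h=-\int p\log p$ is continuously differentiable in $(a,v)$, and that we may differentiate under the integral and integrate by parts. Direct differentiation gives
\begin{align}
\frac{\partial p}{\partial v}=\frac12\Delta p,\qquad
\frac{\partial p}{\partial a}=-\nabla\cdot\bigl(p\,\E[X|Y_\tau=y]\bigr).
\end{align}
Since $\int p=1$ for all $(a,v)$,
\begin{align}
\frac{\partial h}{\partial v}&=-\frac12\int\Delta p\,\log p=\frac12\int p\,\norm{\nabla\log p}^2=\frac J2\\
\frac{\partial h}{\partial a}&=-\int p\,\ip{\E[X|Y_\tau=y]}{\nabla\log p}=\E\ip{X}{S_\tau}=\sqrt\alpha\,u.
\end{align}
On $(0,1)$ we have $a'=\alpha'/(2\sqrt\alpha)$ and $v'=\beta'$, and the chain rule gives the derivative. Continuity on $[0,1]$ follows from that of $a$ and $v$.
\end{IEEEproof}

\section{Proofs of Lemma~\ref{lem:cov} and Corollary~\ref{cor:constraints}}
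\label{app:cov}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:cov}]
Fix $y$. The conditional distribution of $(X,N)$ given $Y=y$ has density $\varphi_\beta(y-ax-\nu)/p(y)$ with respect to $P_X\times P_N$, where $p(y)>0$ is the density of $Y$. Let $\mu$ be the distribution of two independent copies $(x,\nu),(x',\nu')$ drawn from $P_X\times P_N$, and define
\begin{align}
\xi&\triangleq\ip{x-x'}{\nu-\nu'}\\
w&\triangleq\varphi_\beta(y-ax-\nu)\,\varphi_\beta(y-ax'-\nu')\\
\tilde w&\triangleq\varphi_\beta(y-ax-\nu')\,\varphi_\beta(y-ax'-\nu).
\end{align}
The weights $w,\tilde w$ are bounded and $\xi$ is $\mu$-integrable. Expressing the covariance through two conditionally independent copies,
\begin{align}
2p(y)^2\tr\COV[X,N|Y=y]=\int\xi w\,d\mu.
\end{align}
Because $X$ and $N$ are independent, exchanging $\nu$ and $\nu'$ preserves $\mu$. The exchange maps $\xi$ to $-\xi$ and $w$ to $\tilde w$, so $\int\xi w\,d\mu=-\int\xi\tilde w\,d\mu$. Expanding the squares in the exponents shows that $w=\tilde w\,e^{-a\xi/\beta}$. Therefore
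\begin{align}
4p(y)^2\tr\COV[X,N|Y=y]=\int\xi\bigl(e^{-a\xi/\beta}-1\bigr)\tilde w\,d\mu\leq0
\end{align}
since the integrand is nowhere positive.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:constraints}]
Omit the index $\tau$ and let $\hat X\triangleq\E[X|Y]$. Differentiating $p(y)=\E[\varphi_\beta(y-\sqrt\alpha X-N)]$ in $y$ gives $\E[\sqrt\beta Z|Y]=\beta S$. Since $\E\ip{X}{Z}=0$,
\begin{align}
\beta\,\E\ip{X}{S}=\E\bigl\langle\hat X,\E[\sqrt\beta Z|Y]\bigr\rangle=-\E\bigl[\tr\COV[X,\sqrt\beta Z|Y]\bigr].
\end{align}
Substituting $\sqrt\beta Z=Y-\sqrt\alpha X-N$ and applying Lemma~\ref{lem:cov},
\begin{align}
\beta\sqrt\alpha\,u=\sqrt\alpha\,D+\E\bigl[\tr\COV[X,N|Y]\bigr]\leq\sqrt\alpha\,D
\end{align}
which is the first inequality. For the second, $\sqrt\alpha\,u=\E\ip{\hat X}{S}$ and $\E\norm{\hat X}^2=V-D$, and we apply the Cauchy--Schwarz inequality.
\end{IEEEproof}

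\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}
\begin{IEEEproof}
Suppose first that $(X,N)$ is regular. Let $Q=eP$, and take the gains in \eqref{eq:path}. They satisfy \eqref{eq:boundary} and
\begin{align}
\label{eq:ode2}
Q\alpha'=-(\beta+2Q\alpha),\qquad Q\beta'=Q^2\alpha.
\end{align}
By Corollary~\ref{cor:constraints}, at each $\tau\in(0,1)$,
\begin{align}
2Q\alpha u\leq2\sqrt{(V-D)\,Q^2\alpha J}\leq V-D+Q^2\alpha J,\qquad\beta u\leq D.
\end{align}
Adding the two inequalities and using \eqref{eq:ode2} and Lemma~\ref{lem:deriv},
\begin{align}
-2Q\,\frac{d}{d\tau}h(Y_\tau)=(\beta+2Q\alpha)u-Q^2\alpha J\leq V.
\end{align}
The mean-value theorem gives $h(Y_0)-h(Y_1)\leq V/(2Q)$. For a regular pair $h(N)$ is finite, so \eqref{eq:loss_h} holds and \eqref{eq:main} follows.

Now let $X,N$ be general. We may assume $I(G;G+N)<\infty$. For large $t$, let $X_t$ have the distribution of $X$ conditioned on $\norm{X}\leq t$, and let $N_t$ have that of $N$ conditioned on $\norm{N}\leq t$. Put $\tilde N_t=N_t+Z'/t$, where $Z'$ is standard Gaussian and $X_t,N_t,Z',G$ are independent. Shifting $X_t$ does not change the mutual information, so the regular case gives
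\begin{align}
\label{eq:approx}
I(X_t;X_t+\tilde N_t)\leq I(G;G+\tilde N_t)+\frac{V_t}{2eP}
\end{align}
where $V_t=\E\norm{X_t-\E[X_t]}^2\to V$ as $t\to\infty$.

The pair $(X_t,X_t+\tilde N_t)$ converges in distribution to $(X,X+N)$. Mutual information is lower semicontinuous under such convergence \cite[Ch.~4]{polyanskiy25}, so
\begin{align}
\label{eq:lsc}
I(X;X+N)\leq\liminf_{t\to\infty}I(X_t;X_t+\tilde N_t).
\end{align}
For the right-hand side of \eqref{eq:approx}, let $B_t$ be the indicator of $\{\norm{N}\leq t\}$, and let $\pi_t=\Pr\{B_t=1\}$. By data processing and the chain rule,
\begin{align}
\pi_tI(G;G+\tilde N_t)\leq\pi_tI(G;G+N_t)\leq I(G;G+N|B_t)\leq I(G;G+N)+H(B_t).
\end{align}
Since $\pi_t\to1$ and $H(B_t)\to0$, we have $\limsup_tI(G;G+\tilde N_t)\leq I(G;G+N)$. Together with \eqref{eq:approx} and \eqref{eq:lsc}, this proves \eqref{eq:main}. The last claim of the proposition follows from $V\leq nP$.
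\end{IEEEproof}

\section{Proofs of Proposition~\ref{prop:minimax} and Corollaries~\ref{cor:mismatch} and~\ref{cor:linear}}
\label{app:models}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:minimax}]
The upper bound is Proposition~\ref{prop:main}. For the lower bound, fix $k$ and an input $X$ with $\E\norm{X}^2\leq nP$. The $k$ coordinates of $X$ with the smallest powers have total power at most $kP$. Let $N$ be Gaussian with independent coordinates, of variance $\epsilon$ on those $k$ coordinates and $1/\epsilon$ on the others. Then $C(N)<\infty$, and
\begin{align}
I(X;X+N)\leq\frac k2\log\Bigl(1+\frac P\epsilon\Bigr)+\frac{nP\epsilon}2,\qquad
C(N)\geq\frac k2\log\Bigl(1+\frac{nP}{k\epsilon}\Bigr).
\end{align}
Letting $\epsilon\to0$ gives $L_n^*\geq\frac k{2n}\log\frac nk$, and hence $L_n^*\geq\ell_n$.

The function $f(x)=-\frac x2\log x$ has $f(1/e)=1/(2e)$, $f'(1/e)=0$, and $f''(x)\geq-e/2$ for $x\geq1/e$. Taking $k=\lceil n/e\rceil$, Taylor's theorem gives $\ell_n\geq f(k/n)\geq\frac1{2e}-\frac e{4n^2}$.
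\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:mismatch}]
For $r\leq e$ the bound is \eqref{eq:main}. For $r>e$, let $P'=rP/e>P$, and let $G'\sim\mathcal{N}(0,(P'-P)I_n)$ be independent of all other variables. Applying \eqref{eq:main} at power $P'$, and then the chain rule and data processing,
\begin{align}
I(X;X+N)&\leq I(G+G';G+G'+N)+\frac n2\\
&=I(G;G+N)+I(G';G+G'+N)+\frac n2\\
&\leq I(G;G+N)+\frac n2\log\frac{P'}{P}+\frac n2.
\end{align}
The last two terms sum to $\frac n2\log r$.

For tightness, use the noise of the previous proof, and let $X$ be Gaussian with power $nrP/k$ on each quiet coordinate. As $\epsilon\to0$, the loss per sample tends to $\frac k{2n}\log\frac{nr}k$. This approaches $\psi(r)/2$ when $k/n\to\min(1,r/e)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:linear}]
Condition on $H$. Let $H^\dagger$ be its pseudoinverse, and let $\Pi=H^\dagger H$ be the orthogonal projection onto its row space. The output $HX+N$ is in one-to-one correspondence with the pair $(\Pi X+H^\dagger N,\,N_\perp)$, where $N_\perp=(I_m-HH^\dagger)N$. Since $X$ is independent of $(H,N)$,
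\begin{align}
I(X;HX+N|H)=I(\Pi X;\Pi X+H^\dagger N\,|\,H,N_\perp)
\end{align}
and the same identity holds for $G$. For each value of $(H,N_\perp)$, the vector $\Pi G$ is white with power $P$ on the row space, and $\E\norm{\Pi X}^2\leq nP$. Apply Proposition~\ref{prop:main} on the row space, with the conditional distribution of $H^\dagger N$ as the noise, and average over $(H,N_\perp)$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:ic}}
\label{app:ic}
\begin{IEEEproof}
\emph{Converse.} Consider a sequence of codes with vanishing error probability, and let $X_0,\dotsc,X_M\in\RR^n$ be the transmitted codewords. Define
\begin{align}
i(s)\triangleq\frac1nI(X_0;\sqrt s\,X_0+Z)=\frac12\int_0^sD_0(t)\,dt
\end{align}
where the equality is the information--MMSE relation \cite{guo05}. By Fano's inequality, $R_0\leq i(1)+o(1)$ and $R_m\leq\frac1nI(X_m;Y_m)+o(1)$. Apply Proposition~\ref{prop:main} with $N=\sqrt{g_m}X_0+Z_m$ and $P=P_m$. Evaluating $I(G;G+N)=h(G+N)-h(N)$ in terms of $i$, we obtain
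\begin{align}
R_m-\frac1{2e}&\leq\frac12\log(1+P_m)+i\Bigl(\frac{g_m}{1+P_m}\Bigr)-i(g_m)+o(1)\\
\label{eq:conv_m}
&\leq\frac12\log(1+P_m)-\bigl(i(b_m)-i(a_m)\bigr)+o(1).
\end{align}
The second step holds because $i$ is nondecreasing, and $[a_m,b_m]$ is either a single point or a subset of $[g_m/(1+P_m),g_m]$.

Next we verify \eqref{eq:adjacent}. An observation at SNR $s'$ is equivalent to the observation at SNR $s$ together with $\sqrt{s'-s}\,X_0+Z'$, where $Z'$ is independent standard Gaussian noise. Let $U$ be the estimation error at SNR $s$, which has power $D_0(s)$ per sample. From the two observations one can form $\sqrt{s'-s}\,U+Z'$. Its best scalar multiple estimates $U$ with the error on the right-hand side of \eqref{eq:adjacent}. As that expression is increasing in $D_0(s)$, for any $K\geq0$
\begin{align}
\label{eq:crossing}
D_0(s)\leq\frac K{1+sK}\quad\Longrightarrow\quad D_0(s')\leq\frac K{1+s'K}\quad\text{for all }s'\geq s.
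\end{align}
In particular, $D_0(s)\leq P_0/(1+sP_0)$ for all $s$.

The right-hand side of \eqref{eq:rho} equals $\frac12\int_{s_{j-1}}^{s_j}K_j/(1+sK_j)\,ds$, which is continuous and strictly increasing in $K_j$. Hence there is a unique $K_j\in[0,P_0]$ for which $\rho_j=i(s_j)-i(s_{j-1})$. The functions $D_0(s)$ and $K_j/(1+sK_j)$ then have equal integrals over $[s_{j-1},s_j]$, so the premise of \eqref{eq:crossing} holds with $K=K_j$ at some point of this interval. Its conclusion holds on all of $[s_j,s_{j+1}]$, and therefore $K_{j+1}\leq K_j$.

With these power levels, $i(1)=\sum_j\rho_j$, and $i(b_m)-i(a_m)$ is the sum in \eqref{eq:Rm}. That sum is at most $\frac12\log(b_m/a_m)\leq\frac12\log(1+P_m)$, so the right-hand side of \eqref{eq:Rm} is nonnegative. The power levels lie in a compact set. Passing to a convergent subsequence in \eqref{eq:conv_m} and in the bound on $R_0$ proves the converse.

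\emph{Achievability.} Fix the power levels and set $K_{T+1}\triangleq0$. User $0$ employs a random Gaussian superposition code with $T$ layers. The codewords of layer $j$ are generated independently for each value of the first $j$ submessages, with power $K_j-K_{j+1}$. The rate of layer $j$ approaches
\begin{align}
r_j\triangleq\frac12\log\frac{1+s_jK_j}{1+s_jK_{j+1}}
\end{align}
from below. The other users employ i.i.d.\ Gaussian codebooks. As usual, all powers are backed off slightly to meet the constraints. Define
\begin{align}
\phi_j(s)\triangleq\sum_{l<j}r_l+\frac12\log(1+sK_j),\qquad j=1,\dotsc,T+1.
\end{align}
For $j\leq T$, the difference $\phi_j(s)-\phi_{j+1}(s)$ is nondecreasing in $s$ and vanishes at $s=s_j$. Also $\phi_j(s_j)-\phi_j(s_{j-1})=\rho_j$, and $\phi_1(0)=0$. These facts give
\begin{align}
\label{eq:envelope}
\min_j\phi_j(s_q)=\phi_{q+1}(s_q)=\sum_{l\leq q}\rho_l,\qquad q=1,\dotsc,T.
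\end{align}
Since $s_j\leq1$, receiver $0$ can decode all layers successively. By \eqref{eq:envelope} with $q=T$, its rate approaches $\sum_lr_l=\sum_l\rho_l$, as required in \eqref{eq:R0}.

For receiver $m$, let $q$ be the index with $s_q=b_m$. The receiver treats the layers above $q$ as noise. It looks for the unique message of user $m$ whose codeword is jointly typical with the output and with some choice of the first $q$ layers. Classify the error events by the first incorrect layer $j\in\{1,\dotsc,q+1\}$, where $j=q+1$ means that all $q$ layers are correct. By the packing lemma \cite[Chs.~3 and~6]{elgamal11}, the error probability vanishes if, for each such $j$,
\begin{align}
R_m+\sum_{l=j}^qr_l<\frac12\log\frac{1+P_m+g_mK_j}{1+g_mK_{q+1}}
\end{align}
or equivalently
\begin{align}
\label{eq:packing}
R_m<\frac12\log(1+P_m)+\phi_j\Bigl(\frac{g_m}{1+P_m}\Bigr)-\phi_{q+1}(g_m).
\end{align}
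By monotonicity and \eqref{eq:envelope},
\begin{align}
\phi_j\Bigl(\frac{g_m}{1+P_m}\Bigr)\geq\phi_j(a_m)\geq\sum_{l\,:\,s_l\leq a_m}\rho_l.
\end{align}
Moreover, $\phi_{q+1}(g_m)=\phi_{q+1}(b_m)=\sum_{l\leq q}\rho_l$: either $g_m=b_m$, or $q=T$ and $\phi_{T+1}$ is constant. Thus \eqref{eq:packing} holds whenever \eqref{eq:Rm} holds strictly, and a user with zero rate needs no decoding. Since $\mathcal{C}$ is closed, $\mathcal{R}\subseteq\mathcal{C}$.
\end{IEEEproof}

\end{document}
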